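\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact rates of convergence to equilibrium for the solution\\
of the Boltzmann equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Mouhot [\textit{J. Differential Equations} \textbf{258} (2015)
3742--3810] showed that every finite-energy solution of the spatially
homogeneous Boltzmann equation for hard spheres, or for cutoff hard
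potentials, approaches its Maxwellian exponentially fast in total variation.
They conjectured a lower bound of the same form. We prove this conjecture,
for all the kernels covered by their upper bound, and determine the rates
that occur. Every solution other than the Maxwellian, even a singular one,
has an exact and finite exponential rate. The set of these rates is, up to
sign, the nonzero spectrum of the linearized collision operator, continuous
part included. For hard spheres, the rate equals the spectral gap for an open
and dense set of initial data. The largest rate compatible with an initial
distance $\delta$ from equilibrium is of order $(\log 1/\delta)^{\gamma/2}$,
where $\gamma$ is the exponent of the kernel. The main tool is a bounded
holomorphic extension of the solution to a region of complex times which is
almost a half-plane.
\end{abstract}

\section{Introduction}\label{sec1}

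The velocity distribution of a spatially uniform dilute gas obeys
\textit{the Boltzmann equation}
\begin{equation}\label{eq:boltz}
\frac{\partial f}{\partial t}(v,t)=\int_{\R^d}\int_{S^{d-1}}
B\,[f(v',t)f(w',t)-f(v,t)f(w,t)]\,d\sigma\,dw\qquad(v\in\R^d,\ t>0).
\end{equation}
Here $d\sigma$ is the uniform probability measure on the sphere, and
\[
v'=\frac{v+w}{2}+\frac{|v-w|}{2}\sigma,\qquad
w'=\frac{v+w}{2}-\frac{|v-w|}{2}\sigma,\qquad
B=|v-w|^{\gamma}\,b\Bigl(\frac{v-w}{|v-w|}\cdot\sigma\Bigr).
\]
Throughout the paper the kernel is a \textit{cutoff hard potential}:
\begin{equation}\label{eq:kernel}
d\ge3,\qquad 0<\gamma\le\min\{2,d-2\},\qquad
0<\inf b\le\sup b<\infty,\qquad\int b\,d\sigma=1 .
\end{equation}
The principal example is the gas of \textit{hard spheres}, for which $d=3$,
$\gamma=1$ and $b\equiv1$. Let $\PP$ be the class of probability measures on
$\R^d$ with mean zero and second moment $d$. Up to a change of units and of
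frame, it contains every state of finite energy and positive temperature.
Each $\mu_0$ in $\PP$ gives rise to a unique solution $\mu_t$ which stays in
$\PP$, and $\mu_t$ tends to the Maxwellian
$M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$.

Upper bounds on the distance to $M$ are well understood. Exponential
convergence in $L^1$ goes back to Arkeryd (1988). Mouhot (2006) reached the
spectral gap $\lambda_1$ of the linearized operator, and Lu and Mouhot (2015)
proved that, under (\ref{eq:kernel}),
\begin{equation}\label{eq:upper}
d_{\mathrm{TV}}(\mu_t;M)\le Ce^{-\lambda_1t}\qquad(t\ge0)
\end{equation}
for all $\mu_0$ in $\PP$. The latter work will be called LM. It also contains
what is, to our knowledge, the best lower bound available. For $\mu_0\ne M$
this reads
\begin{equation}\label{eq:LMlower}
d_{\mathrm{TV}}(\mu_t;M)\ge c\exp\{-Ct^{2/(2-\gamma)}\}
\end{equation}
if $\gamma<2$, and it is doubly exponential if $\gamma=2$. For hard spheres,
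the distance is thus only known to lie between $e^{-Ct^2}$ and
$e^{-\lambda_1t}$. In the remarks following (\ref{eq:LMlower}), Lu and Mouhot
conjecture that an exponential lower bound holds under the sole assumption of
finite energy.

Much more is known for Kac's one-dimensional caricature of (\ref{eq:boltz}).
Dolera, Gabetta and Regazzini (2009) established an upper bound at the rate
$1/4$ of the spectral gap. Dolera and Regazzini (2010) then answered three
further questions. The rate $1/4$ is exact unless a fourth cumulant vanishes;
faster rates appear when successive cumulants do vanish; and, among data with
finite moments of all orders, no solution out of equilibrium can beat the
rate $1$. Their method is the central limit theorem applied to Wild's sums.
It also yields the analogue of (\ref{eq:upper}) for Maxwellian molecules
[Dolera and Regazzini (2014)], but it requires a constant collision
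frequency, that is, $\gamma=0$. The present paper proves the conjecture of Lu
and Mouhot and answers the same three questions for hard spheres: whether the
gap is the true rate, which other rates occur, and how fast a gas can relax.

The answer resembles the theorem of Foias and Saut (1984), by which a
solution of the unforced Navier--Stokes equations decays at a rate given by
an eigenvalue of the Stokes operator; see also Cohen and Lees (1961), Agmon
and Nirenberg (1963) and Ghisi, Gobbino and Haraux (2015). The usual proofs
of such results take place in a Hilbert space where the linear part is
symmetric. For (\ref{eq:boltz}) this space is $L^2(M^{-1})$, and a solution
may never enter it; atoms, for instance, survive forever. We use complex
times instead. With the weight $|v|^k$, the solution can be continued into a
sector of half-angle $\pi/2-C/k$, after a waiting time of order $k^2$. No
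single sector rules out superexponential decay. Their union, however, is so
close to a half-plane that the Phragm\'en--Lindel\"of theory applies.
Analyticity in time is a classical route to unique continuation [Masuda
(1967)], and our splitting of the linearized operator follows Mouhot (2006)
and Gualdani, Mischler and Mouhot (2017). The new point is to let $k$ grow
with time.

Section \ref{sec2} states the results. Section \ref{sec3} recalls what is
needed from LM, sets up the equation for complex measures and constructs the
extension to complex times. The theorems are proved in Section \ref{sec4}.
The Appendix contains the proofs of three technical lemmas and two classical
computations.

\section{Presentation of the new results}\label{sec2}

Put $\la v\ra:=(1+|v|^2)^{1/2}$. For $k\ge0$, let $E_k$ be the Banach space
of complex Borel measures $f$ on $\R^d$ for which
$\|f\|_k:=\int\la v\ra^k\,|f|(dv)$ is finite. Densities are identified with
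measures, and $\|\mu_t-M\|_0=2d_{\mathrm{TV}}(\mu_t;M)$. Define the symmetric
bilinear collision operator by
\begin{equation}\label{eq:Q}
\int\phi\,dQ(f,g):=\frac12\iiint B\,[\phi(v')+\phi(w')-\phi(v)-\phi(w)]
\,d\sigma\,f(dv)\,g(dw).
\end{equation}
By the \textit{solution} with initial datum $\mu_0\in\PP$ we mean the unique
$\PP$-valued curve in $C([0,\infty);E_2)\cap C^1([0,\infty);E_0)$ which starts
at $\mu_0$ and satisfies $\mu_t'=Q(\mu_t,\mu_t)$; see Lu and Mouhot (2012).

Our first theorem settles the conjecture.

\begin{theorem}\label{thm:lower}
There is a constant $C$, depending only on $d$, $\gamma$ and $b$, with the
following property. Let $\mu_0\in\PP$ be different from $M$, and set
$\ell:=\log(4/\|\mu_0-M\|_0)$. Then
\begin{equation}\label{eq:lower}
\|\mu_t-M\|_0\ge e^{-C\ell}\exp\{-C\ell^{\gamma/2}\,t\}\qquad(t\ge0).
\end{equation}
\end{theorem}

By Pinsker's inequality, the entropy relative to $M$ cannot decay faster than
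exponentially either. Note that (\ref{eq:LMlower}) is proved in LM for a
wider class of kernels than (\ref{eq:upper}), one which allows $d=2$ and
unbounded $b$. We make no claim outside (\ref{eq:kernel}).

To describe the rates, write the linearized operator as
\[
Lf:=2Q(M,f)=-\nu f+Kf,\qquad \nu(v):=\int|v-w|^\gamma M(w)\,dw .
\]
The \textit{collision frequency} $\nu$ is continuous and comparable to
$\la v\ra^\gamma$; let $\nu_0$ be its minimum. In the Hilbert space
$H:=L^2(M^{-1}dv)$, the operator $L$ is self-adjoint and nonpositive, its
kernel is spanned by $M,v_1M,\dots,v_dM,|v|^2M$, and $K$ is compact [Grad
(1963)]. By Weyl's theorem, the set
\[
\Sigma:=\operatorname{spec}(-L)\setminus\{0\}
\]
consists of the half-line $[\nu_0,\infty)$ and of isolated eigenvalues of
finite multiplicity in $(0,\nu_0)$. The spectral gap is
$\lambda_1=\min\Sigma$.

The next theorem applies to any two solutions, one of which may be $M$.

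\begin{theorem}\label{thm:rate}
Let $\mu_0$ and $\tilde\mu_0$ be distinct elements of $\PP$. Then
$\mu_t\neq\tilde\mu_t$ for all $t$, and the limit
\[
\Lambda:=-\lim_{t\to\infty}\frac1t\log\|\mu_t-\tilde\mu_t\|_k
\]
exists, is finite, does not depend on $k\ge0$ and belongs to $\Sigma$. If
$\Lambda<\nu_0$, then $e^{\Lambda t}(\mu_t-\tilde\mu_t)$ converges in every
$E_k$ to a nonzero $g\in H$ such that $Lg=-\Lambda g$.
\end{theorem}

When $\tilde\mu_0=M$ we write $\Lambda(\mu_0)$ for this limit. For Kac's
equation, the gap is the true rate as long as the fourth cumulant of the
symmetrized datum is not zero. Here that cumulant is replaced by a nonlinear
functional of $\mu_0$, which turns out to vanish only exceptionally.

\begin{theorem}\label{thm:generic}
Suppose that $\lambda_1<\nu_0$, as is the case for hard spheres. Then the set
of all $\mu_0\ne M$ with $\Lambda(\mu_0)=\lambda_1$ is open and dense in
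$(\PP,\|\cdot\|_2)$. For each such $\mu_0$ there is $c>0$, depending on
$\mu_0$, for which
\[
ce^{-\lambda_1t}\le d_{\mathrm{TV}}(\mu_t;M)\le Ce^{-\lambda_1t}\qquad(t\ge0).
\]
\end{theorem}

The exceptional data nevertheless exhaust the spectrum.

\begin{theorem}\label{thm:all}
For every $a\in\Sigma$ there is $\mu_0\in\PP$, with a density bounded by a
multiple of $e^{-|v|^2/4}$, such that
\[
\Lambda(\mu_0)=a\qquad\text{and}\qquad
\|\mu_0-M\|_0\ge\exp\{-Ca^{2/\gamma}\}.
\]
The constant $C$ depends only on $d$, $\gamma$ and $b$.
\end{theorem}

Hence \textit{the set of rates of convergence to equilibrium is exactly}
$\Sigma$. In contrast with Kac's equation, there is no absolute barrier. There
is one as soon as the initial distance from equilibrium is prescribed, and we
can identify its order.

\begin{cor}\label{cor:barrier}
There are constants $0<c<C$, depending only on $d$, $\gamma$ and $b$, such
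that for all sufficiently small $\delta>0$
\[
c\,(\log 1/\delta)^{\gamma/2}\le
\sup\{\Lambda(\mu_0):\mu_0\in\PP,\ \|\mu_0-M\|_0\ge\delta\}
\le C\,(\log 1/\delta)^{\gamma/2}.
\]
\end{cor}

The right-hand inequality follows from Theorem \ref{thm:lower}. The left-hand
one is Theorem \ref{thm:all} with $a=c(\log1/\delta)^{\gamma/2}$, a number
which lies in $[\nu_0,\infty)$ when $\delta$ is small. In particular, the
power of $\ell$ multiplying $t$ in (\ref{eq:lower}) cannot be lowered.

\section{Preliminaries}\label{sec3}

From now on $h_t:=\mu_t-M$, and $\PP_\infty$ is the set of elements of $\PP$
with finite moments of all orders. The letters $C,c_1,c_2,\dots$ denote
positive constants depending only on $d$, $\gamma$ and $b$, and $C$ may change
from line to line. Any further dependence is indicated.

\subsection{Moments, stability and collision estimates}\label{sec31}

We use three results of Lu and Mouhot. The first two are proved in Lu and
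Mouhot (2012) and recalled in Section 1.3 of LM. The third is the main theorem
of LM. They hold for all initial data in $\PP$.

\begin{itemize}
\item[(P1)] For each $\tau>0$ there is $\alpha_\tau>0$, independent of
$\mu_0$, such that $\int\exp\{\alpha_\tau\la v\ra^\gamma\}\,d\mu_t\le2$ for
$t\ge\tau$.
\item[(P2)] For each $t$, the map $\mu_0\mapsto\mu_t$ is continuous in the
norm of $E_2$. Moreover,
$\|\mu_t-\tilde\mu_t\|_2\le e^{C(t-s)}\|\mu_s-\tilde\mu_s\|_2$ for
$t\ge s\ge1$.
\item[(P3)] $\|h_t\|_2\le Ce^{-\lambda_1t}$ for $t\ge0$.
\end{itemize}

By (P1), $\|\mu_t\|_k\le(Ck)^{k/\gamma}$ for $t,k\ge1$. Together with (P3) and
the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:small}
\|h_t\|_k\le\|h_t\|_0^{1/2}\|h_t\|_{2k}^{1/2}\le(Ck)^{k/\gamma}e^{-\lambda_1t/2}
\qquad(t,k\ge1).
\end{equation}
If $\mu_0\in\PP_\infty$, all moments stay bounded up to $t=0$; the classical
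argument is recalled in Appendix \ref{app2}. By interpolation, $\mu_t$ is then
continuous in every $E_k$, and the equation holds there.

The following lemma, proved in Appendix \ref{app1}, records how the standard
collision estimates depend on $k$.

\begin{lm}\label{lm:coll}
There is a constant $c_1$ such that the following statements hold for every
integer $k\ge2$.
\begin{itemize}
\item[\rm(i)] $\|Q(f,g)\|_0\le2\|f\|_\gamma\|g\|_\gamma$ and
$\|Q(f,g)\|_k\le C2^{k/2}(\|\nu f\|_k\|g\|_k+\|f\|_k\|\nu g\|_k)$.
\item[\rm(ii)] For $\mu\in\PP_\infty$, put $K_\mu f:=2Q(\mu,f)+\nu f$. Then
\[
\|K_\mu f\|_k\le\frac{c_1}{k}\|\nu f\|_k+C_k\|\mu\|_{k+2}\|f\|_k .
\]
\item[\rm(iii)] One can write $K=K_k'+K_k''$ with
\[
\|K_k'f\|_k\le\frac{c_1}{k}\|\nu f\|_k,\qquad
\|K_k''f\|_H\le e^{Ck^2}\|f\|_0 .
\]
Moreover, $\|f\|_k+\|\nu f\|_k\le e^{Ck^2}\|f\|_H$.
\item[\rm(iv)] The operator $\KK:=M^{-1/2}KM^{1/2}$ has an integral kernel
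$\mathsf{k}$ such that
\[
\sup_v\int|\mathsf{k}(v,w)|^2\,dw<\infty,\qquad
\sup_v\int|\mathsf{k}(v,w)|\,e^{\left||v|^2-|w|^2\right|/10}\,dw<\infty .
\]
\end{itemize}
\end{lm}

Fix an integer $k_0>\max\{2,2c_1\}$. In the lemmas below, $k$ is an integer
not smaller than $k_0$.

\subsection{The equation for complex measures}\label{sec32}

For $I=[0,T]$ or $I=[0,\infty)$, let $Z_k(I)$ be the Banach space of
continuous maps $u\colon I\to E_k$ with finite norm
\[
\|u\|_{Z_k(I)}:=\sup_I\|u(t)\|_k+\int_I\|\nu u(t)\|_k\,dt .
\]
Differential equations in $Z_k(I)$ are understood in integrated form. By
Lemma \ref{lm:coll}(i),
\begin{equation}\label{eq:bilinear}
\int_I\|Q(u,\tilde u)\|_k\,dt\le C2^{k/2}\|u\|_{Z_k(I)}\|\tilde u\|_{Z_k(I)} .
\end{equation}

Nonlinear problems will be solved by the \textit{contraction principle} in
the following form. Let $\mathcal{B}$ be a bilinear map of norm at most
$\beta$ on a Banach space, and let $8\beta\|u_0\|\le1$. Then the iterates of
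$u\mapsto u_0+\mathcal{B}(u,u)$ converge geometrically to a fixed point of
norm at most $2\|u_0\|$. If $u_0$ and $\mathcal{B}$ depend holomorphically on
a parameter, then so does the fixed point. Linear problems will be solved by
the next lemma, a variant of an estimate in Gualdani, Mischler and Mouhot
(2017).

\begin{lm}\label{lm:linear}
Let $\theta=\zeta\nu+c$, with $\zeta,c\in\mathbb{C}$, satisfy
$\Re\theta\ge\rho\nu$ for some $\rho>0$. Let $P(t)\colon E_{k+\gamma}\to E_k$
be a continuous family of operators with
$\|P(t)f\|_k\le\frac12\|(\Re\theta)f\|_k$. Then, for $g\in E_k$ and
$q\in L^1(I;E_k)$, the problem $u'=-\theta u+P(t)u+q$, $u(0)=g$ has a unique
solution in $Z_k(I)$, and
\[
\sup_I\|u\|_k+\rho\int_I\|\nu u\|_k\,dt\le
3\Bigl(\|g\|_k+\int_I\|q\|_k\,dt\Bigr).
\]
\end{lm}

\begin{proof}
If $P=0$, the solution is
$u(t)=e^{-\theta t}g+\int_0^te^{-\theta(t-s)}q(s)\,ds$. Take total variations
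and apply Fubini's theorem to get
\[
\|u(t)\|_k+\int_0^t\|(\Re\theta)u\|_k\,ds\le\|g\|_k+\int_0^t\|q\|_k\,ds .
\]
In general, replace $q$ by $q+Pu$. The resulting map is a contraction with
constant $1/2$ for the norm $\int_I\|(\Re\theta)u\|_k\,dt$, and the same
inequality holds with a factor $1/2$ before the integral on the left.
\end{proof}

Since $Q(M,M)=0$, the difference $h_t$ solves
\begin{equation}\label{eq:pert}
u'=Lu+Q(u,u),\qquad u(0)=g
\end{equation}
with $g=h_0$. We shall need this problem for complex $g$ as well.

\begin{lm}\label{lm:local}
Let $\mu_0\in\PP_\infty$ and $T<\infty$. Then $h$ is the only solution of
{\rm(\ref{eq:pert})} in $Z_k[0,T]$ with $g=h_0$. For $g$ in a neighborhood of
$h_0$ in $E_k$, there is a solution in $Z_k[0,T]$ which depends holomorphically
on $g$. Finally, the linear problem $u'=Lu+q$, $u(0)=g$ has at most one
solution in $Z_k[0,T]$.
\end{lm}

\begin{proof}
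The difference $D:=u-h$ must satisfy $D'=-\nu D+K_{\mu_t}D+Q(D,D)$. Replace
the last term by a given $q$. By Lemma \ref{lm:coll}(ii), Lemma
\ref{lm:linear} applies to $e^{-Nt}D$, with $\theta=\nu+N$ and
$P(t)=K_{\mu_t}$, provided that $N$ is large. So this linear problem is
uniquely solvable, with a bound which is uniform over the intervals
$[0,t]\subset[0,T]$. The case $\mu_0=M$ is the last assertion. Existence and
holomorphy follow from (\ref{eq:bilinear}) and the contraction principle. If
$D(0)=0$, then $n(t):=\|D\|_{Z_k[0,t]}$ is continuous, vanishes at $0$ and
satisfies $n\le C'n^2$ for some constant $C'$. Hence $n\equiv0$.
\end{proof}

Below $\nu_0$, the spectral decomposition of $L$ carries over from $H$ to
$E_k$. Results of this kind are due to Mouhot (2006).

\begin{lm}\label{lm:expansion}
Let $a\in(0,\nu_0)\setminus\Sigma$ and $k\ge2c_1\nu_0/(\nu_0-a)$. If
$g\in E_k$ and $e^{at}q\in L^1(0,\infty;E_k)$, then the problem $u'=Lu+q$,
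$u(0)=g$ has the solution
\[
u(t)=\sum_{\lambda\in\operatorname{spec}(-L),\ \lambda<a}
e^{-\lambda t}g_\lambda+r(t),
\]
where $g_\lambda\in\ker(L+\lambda)\subset H$ and $e^{at}r\in Z_k[0,\infty)$
are bounded linear functions of $(g,e^{at}q)$. If $q=0$ and $g\in H$, then
$g_\lambda=\Pi_\lambda g$, where $\Pi_\lambda$ is the orthogonal projection
onto $\ker(L+\lambda)$.
\end{lm}

\begin{proof}
Let $u_1$ solve $u_1'=(-\nu+K_k')u_1+q$, $u_1(0)=g$. Lemma \ref{lm:linear},
with $\theta=\nu-a$ and $\rho=1-a/\nu_0$, bounds $e^{at}u_1$ in
$Z_k[0,\infty)$. Consequently, $F:=K_k''u_1$ satisfies
$e^{at}F\in L^1(0,\infty;H)$, and
$u=u_1+\int_0^te^{(t-s)L}F(s)\,ds$. Put
$g_\lambda:=\int_0^\infty e^{\lambda s}\Pi_\lambda F(s)\,ds$ and
$\Pi^\perp:=1-\sum_{\lambda<a}\Pi_\lambda$. Then
\[
r(t)-u_1(t)=\int_0^te^{(t-s)L}\Pi^\perp F(s)\,ds
-\sum_{\lambda<a}\int_t^\infty e^{-\lambda(t-s)}\Pi_\lambda F(s)\,ds .
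\]
Thus $e^{at}\|r-u_1\|_H$ is at most the convolution of $e^{as}\|F(s)\|_H$ with
$e^{-\eta|s|}$, where $\eta>0$ is the distance from $a$ to the spectrum of
$-L$. This convolution is bounded and integrable, and Lemma
\ref{lm:coll}(iii) gives the bound on $r$. If $q=0$ and $g\in H$, then
$u=e^{tL}g$ by uniqueness, which identifies the $g_\lambda$.
\end{proof}

\subsection{Extension to complex times}\label{sec33}

The following proposition is the heart of the paper.

\begin{prop}\label{prop:holo}
There is $T>1$, depending only on $d$, $\gamma$ and $b$, such that for every
$\mu_0\in\PP$ the curve $t\mapsto h_t$ has a holomorphic extension
$z\mapsto h_z\in E_2$ to
\[
\Omega:=\{x+iy:\ x>T,\ |y|<x^{4/3}\},
\]
with $\|h_z\|_2\le1/2$ throughout $\Omega$.
\end{prop}

\begin{proof}
For an integer $k\ge k_0$, consider the truncated sector
\[
S_k:=\{\zeta\in\mathbb{C}:\ \Re\zeta>1,\ \Re\zeta>2c_1|\zeta|/k,\ |\zeta|<k^4\}
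\]
and write $Z:=Z_k[0,1]$.

\textit{The linear problem.} Let $\zeta\in S_k$, $g\in E_k$ and
$q\in L^1(0,1;E_k)$. By Lemma \ref{lm:linear}, with $\theta=\zeta\nu$,
$P=\zeta K_k'$ and $\rho=1$, the problem
$u_1'=\zeta(-\nu+K_k')u_1+q$, $u_1(0)=g$ has a solution with
$\|u_1\|_Z\le3(\|g\|_k+\int\|q\|_k)$. Define
\[
u_2(s):=\zeta\int_0^se^{\zeta(s-r)L}K_k''u_1(r)\,dr .
\]
Since $L$ is self-adjoint and nonpositive, $e^{\zeta sL}$ is a contraction on
$H$. Lemma \ref{lm:coll}(iii) therefore gives
$\|u_2\|_Z\le k^4e^{Ck^2}\|u_1\|_Z$. The sum
$\mathcal{S}_\zeta(g,q):=u_1+u_2$ solves $u'=\zeta Lu+q$, $u(0)=g$, and the
operator $\mathcal{S}_\zeta$ has norm at most $e^{Ck^2}$.

This operator depends holomorphically on $\zeta$. Indeed, for $x\ge0$,
\[
e^{-\zeta x}=\sum_{n\ge0}(\zeta_0-\zeta)^n\frac{x^n}{n!}e^{-\zeta_0x},\qquad
\Bigl|\frac{x^n}{n!}e^{-\zeta_0x}\Bigr|\le
\Bigl(\frac{2}{\Re\zeta_0}\Bigr)^ne^{-x\Re\zeta_0/2}.
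\]
With $x=s\nu$ and $x=-sL$, this expands the Duhamel operators associated with
$e^{-\zeta s\nu}$ and $e^{\zeta sL}$ in power series which converge in operator
norm near $\zeta_0$. The iteration which produces $u_1$ converges locally
uniformly in $\zeta$.

\textit{The nonlinear problem.} By (\ref{eq:bilinear}), there is $c_2$ such
that $\mathcal{S}_\zeta$ and the bilinear map
$\mathcal{S}_\zeta(0,\zeta Q(\cdot,\cdot))$ on $Z$ both have norm at most
$e^{c_2k^2}$. By (\ref{eq:small}), we can choose $c_3\ge1$ so that
\[
\|h_{t_k}\|_k\le\tfrac18e^{-2c_2k^2},\qquad t_k:=c_3k^2,
\]
for all $k\ge k_0$ and all $\mu_0\in\PP$. The contraction principle then gives
a solution $u_\zeta\in Z$ of
\[
u'=\zeta\,[Lu+Q(u,u)],\qquad u(0)=h_{t_k},
\]
which is holomorphic in $\zeta\in S_k$ and has norm at most $1/2$. For real
$\zeta$, the curve $s\mapsto u_\zeta(s/\zeta)$ solves (\ref{eq:pert}) on
$[0,\zeta]$. Since $\mu_{t_k}\in\PP_\infty$, Lemma \ref{lm:local} shows that
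$u_\zeta(1)=h_{t_k+\zeta}$. Hence $t_k+\zeta\mapsto u_\zeta(1)$ extends $h$
holomorphically to $t_k+S_k$.

\textit{Gluing.} The sets $t_k+S_k$ are open, convex and symmetric about the
real axis. A nonempty intersection of two of them is thus connected and
contains a real interval, so the extensions agree there. Now let
$z=x+iy\in\Omega$, with $T$ large, and choose $k$ with $t_k\le x/2<t_{k+1}$.
Then $k\ge k_0$ and $k\ge\sqrt{x}/C$. The point $\zeta:=z-t_k$ satisfies
\[
\Re\zeta\ge\frac x2>1,\qquad|\zeta|\le2x^{4/3}<k^4,\qquad
\frac{|\zeta|}{\Re\zeta}\le4x^{1/3}<\frac{k}{2c_1}.
\]
Therefore $z\in t_k+S_k$.
\end{proof}

The region $\Omega$ contains the image of a half-plane under a map which is
asymptotically the identity. Namely, put
\begin{equation}\label{eq:psi}
\psi(z):=c_4+z+(1+z)^{4/5}\qquad(\Re z>0).
\end{equation}
Then $\Re\psi(z)\ge c_4+\cos(2\pi/5)|1+z|^{4/5}$ and
$|\Im\psi(z)|\le2|1+z|\le C(\Re\psi(z))^{5/4}$. Since $5/4<4/3$, we can fix
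$c_4$ so large that $\psi$ takes its values in $\Omega$. On the positive real
axis, $\psi$ is real, $\psi(x)\ge x$, $1\le\psi'\le2$, and $\psi(x)/x\to1$ as
$x\to\infty$.

The last ingredient is an averaged form of the theorem of Ahlfors and Heins
(1949). It is proved in Appendix \ref{app3}.

\begin{lm}\label{lm:sub}
Let $U\le0$ be subharmonic in $\{\Re z>0\}$ and not identically $-\infty$.
Then there is $\Lambda\in[0,\infty)$ such that $V(x):=-U(x)-\Lambda x$ is
nonnegative for $x>0$ and
\begin{equation}\label{eq:sub1}
\int_X^{2X}V(x)\,dx=o(X^2)\qquad(X\to\infty).
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:sub2}
\frac1X\int_X^{2X}|U(x)|\,dx\le C\,\frac{X}{x_0}\,|U(x_0)|\qquad(X\ge x_0>0).
\end{equation}
\end{lm}

\section{Proofs of the main results}\label{sec4}

Theorems \ref{thm:lower} and \ref{thm:rate} both come from Proposition
\ref{prop:holo} and Lemma \ref{lm:sub}, through the fact that $\log\|F\|$ is
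subharmonic whenever $F$ is a holomorphic function with values in a Banach
space. Theorem \ref{thm:generic} uses analyticity in the initial datum.
Theorem \ref{thm:all} is obtained by a separate construction.

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec41}

Put $\varepsilon(t):=\|h_t\|_0$ and $y(t):=\log(4/\varepsilon(t))\ge\log2$, so
that $y(0)=\ell$. For short times we follow the argument behind
(\ref{eq:LMlower}). The negative part $h_t^-$ is dominated by $M$, and
$\int\la v\ra^2dh_t=0$. Hence, for every $R>0$,
\[
\|h_t\|_2=2\int\la v\ra^2\,dh_t^-\le2(1+R^2)\varepsilon+Ce^{-R^2/4}.
\]
The choice $R^2=4y$ and H\"older's inequality give
\begin{equation}\label{eq:log}
\|h_t\|_2\le C\varepsilon y\le C\sqrt{\varepsilon},\qquad
\|h_t\|_\gamma\le C\varepsilon y^{\gamma/2}.
\end{equation}
Since $h_t'=Q(\mu_t+M,h_t)$, Lemma \ref{lm:coll}(i) yields
$|y'|\le Cy^{\gamma/2}$ almost everywhere, as long as $\varepsilon>0$. Set
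$x_0:=\ell^{1-\gamma/2}$, and note that $x_0>1/2$. Then
$(y/\ell)'\le(C/x_0)(1+y/\ell)$, whence
\begin{equation}\label{eq:short}
y(t)\le2\ell\,e^{Ct/x_0}\qquad(t\ge0).
\end{equation}
This proves (\ref{eq:lower}) for $t\le2x_0$.

Now let $t>2x_0$, and consider $U(z):=\log\|h_{\psi(z)}\|_2$. By Proposition
\ref{prop:holo}, this function is subharmonic and negative in the right
half-plane. As $\psi(x_0)\le Cx_0$, inequality (\ref{eq:short}) shows that
$|U(x_0)|\le y(\psi(x_0))\le C\ell$. By (\ref{eq:sub2}), there is
$x\in[t,2t]$ with
\[
|U(x)|\le C\ell\,t/x_0=C\ell^{\gamma/2}t .
\]
We have $1\le t\le\psi(x)\le Ct$, so (P2) with $\tilde\mu_0=M$ gives
\[
\|h_t\|_2\ge e^{-Ct}\|h_{\psi(x)}\|_2\ge\exp\{-C\ell^{\gamma/2}t\}.
\]
The first part of (\ref{eq:log}) turns this into (\ref{eq:lower}).\qed

\subsection{Proof of Theorem \ref{thm:rate}}\label{sec42}

Write $\Delta_t:=\mu_t-\tilde\mu_t$ and $\delta(t):=\|\Delta_t\|_0$. Then
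\begin{equation}\label{eq:diff}
\Delta_t'=Q(\mu_t+\tilde\mu_t,\Delta_t)=L\Delta_t+Q(h_t+\tilde h_t,\Delta_t).
\end{equation}

\textit{The solutions never meet.} By continuity, $\delta(\tau)>0$ for some
$\tau>0$ such that $\delta>0$ on $[0,\tau]$. For $t\ge\tau$ and $R>0$, (P1)
gives $\|\Delta_t\|_\gamma\le R\delta+C_\tau e^{-\alpha_\tau R/2}$. Choose
$R=(2/\alpha_\tau)\log(4/\delta)$ and use Lemma \ref{lm:coll}(i) to get
$|\delta'|\le C_\tau\delta\log(4/\delta)$. So $\log\log(4/\delta)$ has bounded
derivative on $[\tau,\infty)$, and $\delta$ never vanishes.

\textit{The limit exists and is finite.} Apply Lemma \ref{lm:sub} to
$U(z):=\log\|h_{\psi(z)}-\tilde h_{\psi(z)}\|_2$, and let $\Lambda$ be the
number it provides. Since $V\ge0$, we have $\limsup U(X)/X\le-\Lambda$. Fix
$\eta\in(0,1)$. By (\ref{eq:sub1}), each interval $[X,(1+\eta)X]$ contains a
point $x$ with $V(x)=o(X)$. For this point, (P2) and $\psi'\le2$ give
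\[
U(X)\ge U(x)-C\eta X\ge-(1+\eta)\Lambda X-C\eta X-o(X).
\]
As $\eta$ is arbitrary, $U(X)/X\to-\Lambda$. Since $\psi(X)/X\to1$, this is
the assertion for $k=2$. By (P1) and H\"older's inequality,
\[
\|\Delta_t\|_0\le\|\Delta_t\|_k\le C_{k,\eta}\|\Delta_t\|_0^{1-\eta}
\qquad(t\ge1)
\]
for all $k\ge0$ and $\eta\in(0,1)$. Hence the limit exists and is the same for
every $k$. By (P3), $\Lambda\ge\lambda_1$.

\textit{The limit belongs to $\Sigma$.} There is nothing to prove if
$\Lambda\ge\nu_0$. Otherwise, choose $a$ with
\[
\Lambda<a<\min\{\nu_0,\Lambda+\lambda_1/2\},\qquad
\Sigma\cap(\Lambda,a]=\emptyset .
\]
By Lemma \ref{lm:coll}(i), (\ref{eq:small}) and the previous step, the last
term in (\ref{eq:diff}), multiplied by $e^{at}$, lies in $L^1(1,\infty;E_k)$
for every $k$. Lemma \ref{lm:expansion}, started at time $1$, and the
uniqueness in Lemma \ref{lm:local} give
\[
\Delta_t=\sum_{\lambda\in\operatorname{spec}(-L),\ \lambda\le\Lambda}
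e^{-\lambda t}g_\lambda+O(e^{-at})\quad\text{in }E_k
\]
for all large $k$, with $g_\lambda\in\ker(L+\lambda)$. The $g_\lambda$ cannot
all vanish, since $\Lambda<a$. The smallest $\lambda$ with $g_\lambda\ne0$ is
then the decay rate of $\Delta_t$, so it equals $\Lambda$. Therefore
$\Lambda\in\Sigma$ and $e^{\Lambda t}\Delta_t\to g_\Lambda\ne0$.\qed

\subsection{Proof of Theorem \ref{thm:generic}}\label{sec43}

The inequality $\lambda_1<\nu_0$ for hard spheres is checked in Appendix
\ref{app5}. By Theorem \ref{thm:rate}, the limit
\[
\Phi(\mu_0):=\lim_{t\to\infty}e^{\lambda_1t}h_t\in\ker(L+\lambda_1)
\]
exists for every $\mu_0\in\PP$. It is nonzero exactly when $\mu_0\ne M$ and
$\Lambda(\mu_0)=\lambda_1$. In that case the two-sided bound follows from
(P3) and from the fact that $\|h_t\|_0$ is continuous and positive. It remains
to show that $\{\Phi\ne0\}$ is open and dense.

\textit{The functional near equilibrium.} Choose
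$\beta\in(\lambda_1/2,\lambda_1)$, and then
$a\in(\lambda_1,\min\{2\beta,\nu_0\})$ with
$\Sigma\cap(\lambda_1,a]=\emptyset$. Fix $k$ so large that Lemma
\ref{lm:expansion} applies with both exponents $\beta$ and $a$. Let $E_k^0$ be
the subspace of $E_k$ on which the integrals of $1$, $v$ and $|v|^2$ vanish.
Let $\mathcal{X}$ be the space of $E_k^0$-valued curves $u$ with finite norm
$\|u\|_{\mathcal X}:=\|e^{\beta t}u\|_{Z_k[0,\infty)}$.

Both $L$ and $Q$ take values in $E_k^0$. If $g$ and $q$ do so too, then the
solution in Lemma \ref{lm:expansion} stays in $E_k^0$, and its limit $g_0$
belongs to $E_k^0\cap\ker L=\{0\}$. Used with the exponent $\beta$, that lemma
therefore bounds the solution in $\mathcal{X}$. Moreover,
\begin{equation}\label{eq:twobeta}
\int_0^\infty e^{2\beta t}\|Q(u,\tilde u)\|_k\,dt\le
C_k\|u\|_{\mathcal X}\|\tilde u\|_{\mathcal X}.
\end{equation}
By the contraction principle, there is an open ball $\mathscr{U}$ about $0$ in
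$E_k^0$ on which (\ref{eq:pert}) has a solution $u_g\in\mathcal{X}$,
holomorphic in $g$ and of norm $O(\|g\|_k)$. Now use Lemma \ref{lm:expansion}
with the exponent $a$ and $q=Q(u_g,u_g)$, which is permitted by
(\ref{eq:twobeta}). It shows that
$\Phi_0(g):=\lim e^{\lambda_1t}u_g(t)$ is holomorphic on $\mathscr{U}$ and that
\begin{equation}\label{eq:firstorder}
\Phi_0(g)=\Pi_{\lambda_1}g+O(\|g\|_k^2)\qquad(g\in\mathscr{U}\cap H).
\end{equation}

\textit{Openness.} By (\ref{eq:small}), there is $T_1\ge1$ such that
$h_{T_1}\in\mathscr{U}$ for every $\mu_0\in\PP$. By the uniqueness in Lemma
\ref{lm:local},
\begin{equation}\label{eq:Phi}
\Phi(\mu_0)=e^{\lambda_1T_1}\Phi_0(h_{T_1}).
\end{equation}
By (P1), (P2) and interpolation, $\mu_0\mapsto h_{T_1}$ is continuous from
$(\PP,\|\cdot\|_2)$ to $E_k$. Hence $\Phi$ is continuous.

\textit{Density.} The functions $\phi M\in E_k^0$ with bounded $\phi$ are dense
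in $(\ker L)^\perp$. So one of them, say $g$, is real and has
$\Pi_{\lambda_1}g\neq0$. For small $\varepsilon>0$, the measure
$\mu^*:=M+\varepsilon g$ belongs to $\PP_\infty$, and
$\Phi(\mu^*)=\Phi_0(\varepsilon g)\ne0$ by (\ref{eq:firstorder}).

Take any $\mu_0\in\PP_\infty$ and put $\mu_0^s:=(1-s)\mu_0+s\mu^*$ for
$s\in[0,1]$. Apply Lemma \ref{lm:local} on $[0,T_1]$ around each of the
corresponding solutions. It shows that $s\mapsto h^s_{T_1}\in E_k^0$ is real
analytic on $[0,1]$. By (\ref{eq:Phi}), so is $s\mapsto\Phi(\mu_0^s)$. This
function does not vanish at $s=1$, so it has finitely many zeros, and $\mu_0$
lies in the closure of $\{\Phi\ne0\}$. Finally, $\PP_\infty$ is dense in $\PP$,
because $\mu_\tau\in\PP_\infty$ for $\tau>0$ and $\mu_\tau\to\mu_0$ in $E_2$ as
$\tau\to0$.\qed

\subsection{Proof of Theorem \ref{thm:all}}\label{sec44}

We adapt the Lyapunov--Perron construction of stable manifolds. Two features
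need care: $a$ may lie in the continuous spectrum, and the initial datum must
be nonnegative. Fix $a\in\Sigma$. The letter $\kappa$ stands for quantities of
the form $\exp\{Ca^{2/\gamma}\}$, with $C$ changing from line to line. Since
$a\ge\lambda_1$, it absorbs constants and powers of $a$.

The substitution $h=M^{1/2}u$ turns (\ref{eq:pert}) into
\begin{equation}\label{eq:sym}
u'=-Au+\Gamma(u,u),\qquad A:=\nu-\KK,\qquad
\Gamma(f,g):=M^{-1/2}Q(M^{1/2}f,M^{1/2}g).
\end{equation}
The operator $A$ is self-adjoint on $L^2=L^2(\R^d)$, with spectrum
$\Sigma\cup\{0\}$, and $\Gamma$ is orthogonal to $\ker A$. Put
$\omega(v):=e^{|v|^2/20}$. The product
$(M^{1/2}/\omega)(v)\,(M^{1/2}/\omega)(w)$ is unchanged by a collision, so the
pointwise form (\ref{eq:boltz}) of the collision integral gives
\begin{equation}\label{eq:Gamma}
|\Gamma(f,g)|\le C\,\|\omega f\|_{L^\infty}\|\omega g\|_{L^\infty}\,\nu/\omega .
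\end{equation}
Let $|\KK|$ be the operator with kernel $|\mathsf{k}|$. The following lemma is
proved in Appendix \ref{app4}.

\begin{lm}\label{lm:tails}
There is $R_a=Ca^{1/\gamma}$ such that $\nu\ge8a$ on $\{|v|\ge R_a\}$ and the
following statements hold.
\begin{itemize}
\item[\rm(i)] Let $j\in\{1,2\}$ and $N\geq0$. If $W\ge0$ is bounded and
$W\le N\omega^{-j}+(2/\nu)|\KK|W$ almost everywhere on $\{|v|\ge R_a\}$, then
$\|\omega^jW\|_{L^\infty}\le\kappa(N+\|W\|_{L^\infty})$.
\item[\rm(ii)] If $\varphi$ is smooth and supported in $[-2a,2a]$, then
\[
\|\omega^2\varphi(A)q\|_{L^\infty}\le
\kappa\,\|\varphi\|_{W^{2,2}(\R)}\,(\|q\|_{L^2}+\|q\|_{L^\infty}).
\]
\end{itemize}
\end{lm}

\textit{Choice of a profile and of two cutoffs.} Consider the Banach space of
real functions $p$ with $\omega p\in L^\infty$, which is dense in real $L^2$.
If an open interval $J$ meets the spectrum of $A$, then
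$\{p:1_J(A)p=0\}$ is a proper closed subspace of it. Let $J$ run through the
intervals with rational endpoints. By Baire's theorem, there is $p$ with
\[
1/\omega\le p\le2/\omega
\]
whose spectral measure $m_p$ has the whole spectrum of $A$ as its support.

Fix a smooth $\varphi_0\colon\R\to[0,1]$, compactly supported in
$(-1,16/15)$, which equals $1$ on $[0,1]$ and is less than $1$ on
$(1,\infty)$. If $a\ge\nu_0$, put $a':=a$. Otherwise, choose $a'\in(a/2,a)$
with $\Sigma\cap[a',a)=\emptyset$. Define
\[
\varphi(\lambda):=\varphi_0(\lambda/a'),\qquad
\chi(\lambda):=\varphi_0(4\lambda/(5a)).
\]
Then $\chi=1$ on $[0,5a/4]$ and $\chi=0$ on $[4a/3,\infty)$. The minimum of the
support of the positive measure $(1-\varphi)m_p$ is $a$, so that
\begin{equation}\label{eq:exact}
\la e^{-tA}(1-\varphi(A))p,p\ra_{L^2}
=\int e^{-\lambda t}(1-\varphi(\lambda))\,m_p(d\lambda)=e^{-at+o(t)} .
\end{equation}

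\textit{A linear estimate.} Let $\varepsilon\ge0$ and suppose that
$|q(t,v)|\le Ne^{-3at/2}\nu(v)/\omega(v)$. Let $u$ solve $u'=-Au+q$ with
\begin{equation}\label{eq:datum}
u(0)=\varepsilon(1-\varphi(A))p-\int_0^\infty e^{sA}\chi(A)q(s)\,ds .
\end{equation}
Then $u(t)=\varepsilon e^{-tA}(1-\varphi(A))p+r(t)$, where
\[
r(t)=\int_0^te^{-(t-s)A}(1-\chi(A))q(s)\,ds
-\int_t^\infty e^{(s-t)A}\chi(A)q(s)\,ds .
\]
The spectral theorem gives
\begin{equation}\label{eq:L2}
\|r(t)\|_{L^2}\le CNe^{-5at/4},\qquad
\|u(t)\|_{L^2}\le C(\varepsilon+N)e^{-at}.
\end{equation}
The function $\lambda\mapsto e^{s\lambda}\chi(\lambda)$ has $W^{2,2}$ norm at
most $\kappa(1+s)^2e^{4as/3}$, and $4/3<3/2$. Hence Lemma \ref{lm:tails}(ii)
gives
\begin{equation}\label{eq:tail}
|u(0)-\varepsilon p|\le\kappa(\varepsilon+N)\,\omega^{-2}.
\end{equation}
We claim that
\begin{equation}\label{eq:sup}
[u]:=\operatorname*{ess\,sup}_{t\geq0,\ v\in\R^d}\,e^{3at/4}\omega(v)|u(t,v)|
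\le\kappa(\varepsilon+N).
\end{equation}

For almost every $v$ we have $\partial_tu+\nu u=F:=\KK u+q$. By
(\ref{eq:L2}), (\ref{eq:tail}) and Lemma \ref{lm:coll}(iv), there is
$N'=\kappa(\varepsilon+N)$ with $|F|\le N'\nu e^{-at}$ and
$|u(0)|\le N'/\omega$. Where $\nu\le7a/8$, the product $e^{\nu t}u(t,v)$
converges as $t\to\infty$, and the limit is zero almost everywhere because of
(\ref{eq:L2}). There,
\[
|u(t,v)|\le\int_t^\infty e^{\nu(s-t)}|F|\,ds\le
\frac{N'\nu}{a-\nu}e^{-at}\le7N'e^{-at}.
\]
Where $\nu>7a/8$, integration forward in time gives
\[
|u(t,v)|\le N'e^{-3at/4}\Bigl(1+\frac{\nu}{\nu-3a/4}\Bigr)\le8N'e^{-3at/4}.
\]
So $W(v):=\sup_te^{3at/4}|u(t,v)|$ is bounded by $8N'$. On $\{|v|\ge R_a\}$,
forward integration also gives
\[
W\le|u(0)|+\frac{|\KK|W+N\nu/\omega}{\nu-3a/4}\le
\frac{N'+2N}{\omega}+\frac2\nu|\KK|W .
\]
Lemma \ref{lm:tails}(i) now proves (\ref{eq:sup}).

\textit{The solution.} Take $q=\Gamma(u,u)$, for which $N=C[u]^2$ by
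(\ref{eq:Gamma}). In view of (\ref{eq:sup}), the contraction principle applies
to the norm $[\,\cdot\,]$ whenever $0<\varepsilon\le1/\kappa$. It gives a real
solution $u$ of (\ref{eq:sym}) which satisfies (\ref{eq:datum}), with
$[u]\le\kappa\varepsilon$ and $N\le\varepsilon$. By (\ref{eq:tail}), there is
$\kappa_0=\exp\{Ca^{2/\gamma}\}\ge1$, independent of $\varepsilon$, such that
\[
|u(0)-\varepsilon p|\le\kappa_0\,\varepsilon\,\omega^{-2}.
\]
Let $R$ be the radius at which $\omega=2\kappa_0$, so that
$R^2\le Ca^{2/\gamma}$. For $|v|\ge R$ we have $u(0)\ge\varepsilon/(2\omega)$.
For $|v|<R$ we have $u(0)\ge-\kappa_0\varepsilon$, while
$M^{1/2}\ge(2\pi)^{-d/4}(2\kappa_0)^{-5}$. We can therefore fix
$\varepsilon=1/\kappa$ so that
\[
\mu_0:=M+M^{1/2}u(0)\ge0 .
\]
Both terms in (\ref{eq:datum}) are orthogonal to $\ker A$, because
$\varphi(0)=1$ and $q=\Gamma(u,u)$. Hence $\mu_0\in\PP_\infty$. Its density is
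bounded by a multiple of $e^{-|v|^2/4}$, and
\[
\|\mu_0-M\|_0\ge\frac\varepsilon2\int_{|v|\ge R}\frac{M^{1/2}}{\omega}\,dv
\ge\frac1\kappa .
\]
The curve $M^{1/2}u$ is continuous in $H$, so it belongs to every $Z_k[0,T]$.
By Lemma \ref{lm:local}, it coincides with $h_t=\mu_t-M$.

\textit{The rate.} By (\ref{eq:L2}),
$\|h_t\|_0\le\|u(t)\|_{L^2}=O(e^{-at})$, so $\Lambda(\mu_0)\ge a$. On the other
hand, (\ref{eq:exact}) and (\ref{eq:L2}) show that
$\la u(t),p\ra_{L^2}=e^{-at+o(t)}$. Since
$1/\omega=(e^{-|v|^2/4})^{1/10}(e^{-|v|^2/36})^{9/10}$, H\"older's inequality
gives
\[
e^{-at+o(t)}\le2\int\frac{|u(t)|}{\omega}\,dv\le
C\|h_t\|_0^{1/10}\|u(t)\|_{L^2}^{9/10}\le C\|h_t\|_0^{1/10}e^{-9at/10}.
\]
Therefore $\Lambda(\mu_0)\le a$.\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

The appendix has five parts. They treat, in turn, the collision estimates, the
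propagation of moments, the lemma on subharmonic functions, the tail estimates
of Section \ref{sec44} and the position of the gap for hard spheres.

\subsection{Proof of Lemma \ref{lm:coll}}\label{app1}

Put $\mathcal{E}:=\la v\ra^2+\la w\ra^2=\la v'\ra^2+\la w'\ra^2$. Part (i)
follows from (\ref{eq:Q}) and the inequalities
\begin{gather*}
|v-w|^\gamma\le\la v\ra^\gamma\la w\ra^\gamma,\qquad
|v-w|^\gamma\le C(\nu(v)+\nu(w)),\\
\la v'\ra^k+\la w'\ra^k\le\mathcal{E}^{k/2}\le2^{k/2}\la v\ra^k\la w\ra^k .
\end{gather*}

For (ii) we use the sharp form of Povzner's inequality, due to Bobylev (1997).
The numbers $\la v'\ra^2$ and $\la w'\ra^2$ equal
$\mathcal{E}(1\pm\rho\,\sigma\cdot e)/2$, for some unit vector $e$ and some
$\rho\in[0,1]$ not depending on $\sigma$. By convexity,
$\la v'\ra^k+\la w'\ra^k$ is largest when $\rho=1$. Since $b$ is bounded and
$\sigma\cdot e$ has a bounded density for $d\ge3$,
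\[
\int b\,(\la v'\ra^k+\la w'\ra^k)\,d\sigma\le\frac Ck\,\mathcal{E}^{k/2}
\le\frac Ck\bigl(2\la v\ra^k+(k+1)^{k/2}\la w\ra^k\bigr).
\]
The last step is obtained by distinguishing whether or not
$\la w\ra^2\le\la v\ra^2/k$. Write $2Q(\mu,f)=-\nu_\mu f+G_\mu f$, where
$\nu_\mu(v):=\int|v-w|^\gamma\mu(dw)$ and
\[
\int\phi\,d(G_\mu f)=\iiint B\,[\phi(v')+\phi(w')-\phi(w)]
\,d\sigma\,f(dv)\,\mu(dw).
\]
As $\|\mu\|_\gamma\le1+d$, we obtain
\begin{equation}\label{eq:povzner}
\|G_\mu f\|_k\le\int\Bigl[\frac Ck\la v\ra^{k+\gamma}
+C(k+1)^{k/2}\|\mu\|_{k+2}\la v\ra^\gamma\Bigr]\,|f|(dv).
\end{equation}
Furthermore, $|\nu-\nu_\mu|\le C\la v\ra^{\max\{\gamma-1,0\}}\le\nu/k+C_k$.
Since $K_\mu=G_\mu+\nu-\nu_\mu$, this proves (ii).

Part (iv) is Grad's estimate. We recall the computation, because it is needed
for every fixed $w$. The uniform probability on the sphere with diameter
$[v,w]$ is a constant times $|v-w|^{2-d}\delta((x-v)\cdot(x-w))\,dx$. Put
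$r:=|x-w|$ and $e:=(x-w)/r$. Since $K=G_M$, the two gain terms of $K\delta_w$
have a density at $x$ which is at most
\[
\frac Cr\int_{\{v:\ (v-x)\cdot e=0\}}M(v)\,|v-w|^{\gamma+2-d}\,dS(v)\le
\frac Cr\,e^{-(x\cdot e)^2/2}.
\]
Here we used $|v-w|\ge|v-x|$ and $1-d<\gamma+2-d\le0$. The remaining term of
$K\delta_w$ has density $-r^\gamma M(x)$. With $s:=(|x|^2-|w|^2)/r$, one has
\[
\frac{(x\cdot e)^2}{2}-\frac{|x|^2-|w|^2}{4}=\frac{r^2+s^2}{8}\le
\frac{|x|^2+|w|^2}{4}.
\]
It follows that $K\delta_w$ has density
$M(x)^{1/2}\mathsf{k}(x,w)M(w)^{-1/2}$, where
\begin{equation}\label{eq:grad}
|\mathsf{k}(x,w)|\le\frac Cr\,e^{-(r^2+s^2)/10}.
\end{equation}
This implies (iv), because $d\ge3$ and
$\bigl||x|^2-|w|^2\bigr|=r|s|\le(r^2+s^2)/2$.

For (iii), note that $\|M\|_{k+2}\le(Ck)^{k/2}$. For $\mu=M$, the second term
in the bracket in (\ref{eq:povzner}) is thus at most
$(c_5k)^k\la v\ra^\gamma$, and this is at most $\la v\ra^{k+\gamma}/k$ when
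$\la v\ra>2c_5k$. Define
\[
K_k'f:=K(1_{\{\la v\ra>2c_5k\}}f),\qquad
K_k''f:=K(1_{\{\la v\ra\le2c_5k\}}f).
\]
The bound on $K_k'$ follows. By (\ref{eq:grad}),
$\|K\delta_w\|_H\le CM(w)^{-1/2}$, and Minkowski's inequality gives the bound
on $K_k''$. The last claim follows from
$\|f\|_{k+\gamma}\le\|M\|_{2k+2\gamma}^{1/2}\|f\|_H$.\qed

\subsection{Propagation of moments}\label{app2}

For densities the result is due to Elmroth (1983). Let $m=k/2\ge1$. Let
$\phi_n(x)$ equal $x^m$ on $[0,n]$, and continue it by its tangent line. This
function is convex and vanishes at $0$, so it is superadditive. It also
satisfies $\phi_n'(2x)\le C_k\phi_n(x)/x$. If
$x:=\la v\ra^2\ge y:=\la w\ra^2$, then $|v-w|^\gamma\le4x$ and
\[
|v-w|^\gamma[\phi_n(\la v'\ra^2)+\phi_n(\la w'\ra^2)-\phi_n(x)-\phi_n(y)]
\le4x[\phi_n(x+y)-\phi_n(x)]\le C_k\,y\,\phi_n(x).
\]
Hence $J(t):=\int\phi_n(\la v\ra^2)\,d\mu_t$ satisfies $J'\le C_kJ$ for $t>0$,
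where (P1) justifies the differentiation. Since $\phi_n$ grows linearly, $J$ is
continuous at $0$. Letting $n\to\infty$ gives
$\|\mu_t\|_k\le e^{C_kt}\|\mu_0\|_k$.

\subsection{Proof of Lemma \ref{lm:sub}}\label{app3}

By the representation theorems of Riesz and Herglotz [see, e.g., Ransford
(1995)], there are $\Lambda\in[0,\infty)$ and positive measures $n$ on $\R$ and
$m$ on the right half-plane such that, for $x>0$,
\[
-U(x)=\Lambda x+\int\frac{x}{x^2+y^2}\,n(dy)+\int G(x,\zeta)\,m(d\zeta),
\qquad G(x,\zeta):=\log\Bigl|\frac{x+\bar\zeta}{x-\zeta}\Bigr| ,
\]
and such that
\[
I(X):=\int\frac{n(dy)}{X^2+y^2}+\int\frac{\Re\zeta}{X^2+|\zeta|^2}\,m(d\zeta)
\]
is finite for $X>0$. The function $I$ is nonincreasing, and it tends to zero by
dominated convergence. With $\xi:=\Re\zeta$,
\[
G(x,\zeta)=\frac12\log\Bigl(1+\frac{4x\xi}{|x-\zeta|^2}\Bigr)
=-\frac12\log\Bigl(1-\frac{4x\xi}{|x+\bar\zeta|^2}\Bigr)
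\ge\frac{x\xi}{x^2+|\zeta|^2}.
\]
Hence $V(x)\ge xI(x)\ge0$. In the other direction,
\[
\int_X^{2X}G(x,\zeta)\,dx\le\frac{CX^2\xi}{X^2+|\zeta|^2}.
\]
Indeed, if $\xi\le X/4$ or $|\zeta|\ge4X$, then
$|x-\zeta|^2\ge(X^2+|\zeta|^2)/C$, and we use $\log(1+u)\le u$. Otherwise, the
integral is at most
$\frac12\int_\R\log(1+8X\xi/u^2)\,du=\pi\sqrt{8X\xi}\le C\xi$, and
$|\zeta|<4X$. Consequently $\int_X^{2X}V\le CX^2I(X)$, which gives
(\ref{eq:sub1}). For $X\ge x_0$ it also gives
\[
\int_X^{2X}|U|\,dx\le CX^2(\Lambda+I(x_0))\le CX^2|U(x_0)|/x_0,
\]
and this is (\ref{eq:sub2}).\qed

\subsection{Proof of Lemma \ref{lm:tails}}\label{app4}

(i) Put $\omega_n:=\min\{\omega^j,n\}$. Since
$\omega_n(v)/\omega_n(w)\le e^{\left||v|^2-|w|^2\right|/10}$, Lemma
\ref{lm:coll}(iv) gives $\omega_n|\KK|W\le c_6\|\omega_nW\|_{L^\infty}$ with
$c_6$ independent of $n$. As $a\ge\lambda_1$, we can choose
$R_a=Ca^{1/\gamma}$ so that $\nu\ge\max\{8a,4c_6\}$ for $|v|\ge R_a$. Then
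\[
\|\omega_nW\|_{L^\infty}\le\max\bigl\{e^{R_a^2/10}\|W\|_{L^\infty},\
N+\tfrac12\|\omega_nW\|_{L^\infty}\bigr\}.
\]
The left-hand side is finite. Absorb the last term and let $n\to\infty$.

(ii) Normalize $q$ so that $\|q\|_{L^2}+\|q\|_{L^\infty}=1$. By Duhamel's
formula,
\[
e^{i\tau A}q=e^{i\tau\nu}q-i\int_0^\tau e^{i(\tau-s)\nu}\KK e^{isA}q\,ds .
\]
The group $e^{isA}$ is unitary on $L^2$, and $\KK$ maps $L^2$ boundedly into
$L^\infty$. Hence $\|e^{i\tau A}q\|_{L^\infty}\le C(1+|\tau|)$, and Fourier
inversion gives
\[
\|\varphi(A)q\|_{L^\infty}\le C\int(1+|\tau|)|\hat\varphi(\tau)|\,d\tau
\le C\|\varphi\|_{W^{2,2}} .
\]
Applied to $\lambda^n\varphi(\lambda)$, this shows that $u_n:=A^n\varphi(A)q$
satisfies $\|u_n\|_{L^\infty}\le C(1+n)^2(2a)^n\|\varphi\|_{W^{2,2}}$. So
$W:=\sup_{n\geq0}(4a)^{-n}|u_n|$ is bounded by $C\|\varphi\|_{W^{2,2}}$. The
identity $\nu u_n=u_{n+1}+\KK u_n$ gives $\nu W\le4aW+|\KK|W$. Thus
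$W\le(2/\nu)|\KK|W$ wherever $\nu\ge8a$. Since $|\varphi(A)q|\le W$, the claim
follows from (i) with $j=2$ and $N=0$.\qed

\subsection{The gap for hard spheres}\label{app5}

This is the classical first Sonine approximation. Let $d=3$, $\gamma=1$ and
$b\equiv1$, and let $v,w$ be independent with law $M$, so that
$\nu_0=\nu(0)=\mathsf{E}|v|$. For $\phi(v):=|v|^4-10|v|^2+15$, the function
$\phi M$ is orthogonal to $\ker L$ and has $\|\phi M\|_H^2=120$. The vectors
$G:=(v+w)/2$ and $\xi:=v-w$ are independent, and
\[
\phi(v')+\phi(w')-\phi(v)-\phi(w)
=2|\xi|^2\bigl[(G\cdot\sigma)^2-(G\cdot\xi/|\xi|)^2\bigr].
\]
The bracket is independent of $|\xi|$, and its mean square is
$2(\frac15-\frac19)\mathsf{E}|G|^4=\frac23$. Also,
$\mathsf{E}|\xi|^5=2^{5/2}\cdot24\,\nu_0$. Therefore
\[
-\la L(\phi M),\phi M\ra_H
=\tfrac14\mathsf{E}\bigl\{|\xi|\,[\phi(v')+\phi(w')-\phi(v)-\phi(w)]^2\bigr\}
=64\sqrt2\,\nu_0 ,
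\]
and $\lambda_1\le(8\sqrt2/15)\,\nu_0<\nu_0$.

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item \textsc{Agmon, S.} and \textsc{Nirenberg, L.} (1963). Properties of
solutions of ordinary differential equations in Banach space.
\textit{Comm. Pure Appl. Math.} \textbf{16} 121--239.

\item \textsc{Ahlfors, L.} and \textsc{Heins, M.} (1949). Questions of
regularity connected with the Phragm\'en--Lindel\"of principle.
\textit{Ann. of Math.} \textbf{50} 341--346.

\item \textsc{Arkeryd, L.} (1988). Stability in $L^1$ for the spatially
homogeneous Boltzmann equation. \textit{Arch. Rational Mech. Anal.}
\textbf{103} 151--167.

\item \textsc{Bobylev, A. V.} (1997). Moment inequalities for the Boltzmann
equation and applications to spatially homogeneous problems.
\textit{J. Statist. Phys.} \textbf{88} 1183--1214.

\item \textsc{Cohen, P. J.} and \textsc{Lees, M.} (1961). Asymptotic decay of
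solutions of differential inequalities. \textit{Pacific J. Math.} \textbf{11}
1235--1249.

\item \textsc{Dolera, E.}, \textsc{Gabetta, E.} and \textsc{Regazzini, E.}
(2009). Reaching the best possible rate of convergence to equilibrium for
solutions of Kac's equation via central limit theorem.
\textit{Ann. Appl. Probab.} \textbf{19} 186--209.

\item \textsc{Dolera, E.} and \textsc{Regazzini, E.} (2010). The role of the
central limit theorem in discovering sharp rates of convergence to equilibrium
for the solution of the Kac equation. \textit{Ann. Appl. Probab.} \textbf{20}
430--461.

\item \textsc{Dolera, E.} and \textsc{Regazzini, E.} (2014). Proof of a McKean
conjecture on the rate of convergence of Boltzmann-equation solutions.
\textit{Probab. Theory Related Fields} \textbf{160} 315--389.

\item \textsc{Elmroth, T.} (1983). Global boundedness of moments of solutions
of the Boltzmann equation for forces of infinite range.
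\textit{Arch. Rational Mech. Anal.} \textbf{82} 1--12.

\item \textsc{Foias, C.} and \textsc{Saut, J.-C.} (1984). Asymptotic behavior,
as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear
spectral manifolds. \textit{Indiana Univ. Math. J.} \textbf{33} 459--477.

\item \textsc{Ghisi, M.}, \textsc{Gobbino, M.} and \textsc{Haraux, A.} (2015).
A description of all possible decay rates for solutions of some semilinear
parabolic equations. \textit{J. Math. Pures Appl.} \textbf{103} 868--899.

\item \textsc{Grad, H.} (1963). Asymptotic theory of the Boltzmann equation,
II. In \textit{Rarefied Gas Dynamics} \textbf{1} 26--59. Academic Press, New
York.

\item \textsc{Gualdani, M. P.}, \textsc{Mischler, S.} and \textsc{Mouhot, C.}
(2017). Factorization of non-symmetric operators and exponential $H$-theorem.
\textit{M\'em. Soc. Math. Fr.} \textbf{153}.

\item \textsc{Lu, X.} and \textsc{Mouhot, C.} (2012). On measure solutions of
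the Boltzmann equation, part I: Moment production and stability estimates.
\textit{J. Differential Equations} \textbf{252} 3305--3363. arXiv:1102.0373.

\item \textsc{Lu, X.} and \textsc{Mouhot, C.} (2015). On measure solutions of
the Boltzmann equation, part II: Rate of convergence to equilibrium.
\textit{J. Differential Equations} \textbf{258} 3742--3810. arXiv:1306.0764.

\item \textsc{Masuda, K.} (1967). On the analyticity and the unique
continuation theorem for solutions of the Navier--Stokes equation.
\textit{Proc. Japan Acad.} \textbf{43} 827--832.

\item \textsc{Mouhot, C.} (2006). Rate of convergence to equilibrium for the
spatially homogeneous Boltzmann equation with hard potentials.
\textit{Comm. Math. Phys.} \textbf{261} 629--672.

\item \textsc{Ransford, T.} (1995). \textit{Potential Theory in the Complex
Plane}. Cambridge Univ. Press, Cambridge.
\end{list}

\end{document}
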